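\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\sD}{\mathsf D}
\newcommand{\sN}{\mathsf N}
\newcommand{\eps}{\varepsilon}

\title{Optimal Convergence Estimates for Dirichlet-Neumann\\
Waveform Relaxation in Multiple Subdomains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the exact worst-case error of Dirichlet-Neumann Waveform Relaxation (DNWR)
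with relaxation parameter $1/2$ for the 1D heat equation. The bound holds for any number
of subdomains, any widths and any arrangement of the transmission conditions. It depends
on the decomposition only through one length, and a single decomposition attains it for
every iteration number and every time window. For each fixed decomposition we find the
exact superlinear rate, and for the wave equation we give a necessary and sufficient
condition for finite step convergence. We then prove superlinear convergence, uniformly
in the number of subdomains, for variable coefficients and curved interfaces in any
dimension. Examples show that the slower rate obtained there has the right order, and
that superlinear convergence fails if an interface meets the boundary obliquely.
\end{abstract}

\noindent\textbf{Key words.} Dirichlet-Neumann, Waveform Relaxation, Heat equation,
Wave equation, Domain decomposition, Optimal estimates.

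\section{Introduction}

Dirichlet-Neumann Waveform Relaxation (DNWR) solves an evolution problem on
non-overlapping subdomains over a whole time window $(0,T)$, and then updates the
interface values. It was introduced for two subdomains in \cite{Mandal,GKM16,GKMw}.
Gander, Kwok and Mandal extended it to many subdomains in \cite{GKM15}; the journal
version is \cite{GKM21}. The main theorem of \cite{GKM15} concerns
$\partial_tu=\nu\partial_{xx}u$ on $2m+1$ subdomains of widths $h_j$, with a Dirichlet
solve in the middle subdomain and relaxation parameter $\theta=1/2$. It bounds the ratio
of the interface error after $k$ iterations to the initial error by
\begin{equation}\label{old}
\Bigl(2m-3+\frac{2h_{\max}}{h_{m+1}}\Bigr)^k\erfc\Bigl(\frac{kh_{\min}}{2\sqrt{\nu T}}\Bigr).
\end{equation}
For equal widths, the same paper shows that the first factor can be replaced by $Q^k$,
where $Q>2$ depends on $\nu T/h_{\min}^2$ but not on $m$. For the wave equation with
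speed $c$, it shows that the interface error vanishes once $cT\le kh_{\min}$.

DNWR descends from the elliptic Dirichlet-Neumann method \cite{BW} and from Schwarz
waveform relaxation \cite{GS}. Sana and Mandal \cite{SM} extended \eqref{old} to
heterogeneous and time-fractional problems, with a constant that again grows linearly in
$m$. Delay equations are considered in \cite{MT}. For two heterogeneous subdomains,
Birken, Gander, Kotarsky and Lu \cite{BGKL} obtained $L^2$ estimates by exponential
weighting; see also \cite{BK}. On general Lipschitz domains, Engstr\"om and Hansen
\cite{EH} proved linear convergence of modified Dirichlet-Neumann methods. We know of no
lower bounds for the multi-subdomain iteration, and of no superlinear estimate for DNWR
with curved interfaces or smoothly varying coefficients.

We study the parabolic problem
\begin{equation}\label{par}
\partial_tu=\nabla\cdot(\kappa(x,t)\nabla u)+f\quad\text{in }\Omega\times(0,T),
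\qquad\Omega\subset\R^d,
\end{equation}
and the 1D wave equation, with initial and Dirichlet boundary data. For the 1D heat
equation we replace \eqref{old} by the best possible bound. For $N$ subdomains it implies
that the error ratio is at most
\[
e^{2\nu T/h_*^2}\;2^k\erfc\Bigl(\frac{kh_*}{2\sqrt{\nu T}}\Bigr),\qquad
h_*:=\min\{2h_1,h_2,\dots,h_{N-1},2h_N\}\ \ge h_{\min}.
\]
Neither $N$ nor $h_{\max}$ appears. If a single subdomain attains the minimum, the worst
error ratio is asymptotically equal to the $\erfc$ factor alone. The doubling of the end
widths is known for two subdomains, for waves in \cite{GKMw} and for heat, in part of the
parameter range, in \cite{BGKL}. Our main tool is a factorization of the iteration matrix
into nonnegative kernels, obtained by taking the flux as the unknown.

Sections \ref{S2} and \ref{S3} state the results for the heat and wave equations.
Section \ref{S4} contains the factorization and the kernel estimates, and Section
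\ref{S5} the proofs. Section \ref{S6} treats \eqref{par} in general domains. In Section
\ref{S7} we evaluate the results for some particular decompositions.

\section{DNWR for parabolic problems}\label{S2}

\subsection{DNWR algorithm}

Let $\Omega$ be split into a chain of $N\ge2$ non-overlapping subdomains $\Omega_j$, with
$n=N-1$ disjoint interfaces $\Gamma_i=\Omega\cap\partial\Omega_i\cap\partial\Omega_{i+1}$.
An \emph{arrangement} is a vector $\eps\in\{\pm1\}^n$. It assigns to $\Gamma_i$ a
Dirichlet side $\sD(i)$ and a Neumann side $\sN(i)$. We put $(\sD(i),\sN(i))=(i,i+1)$ if
$\eps_i=1$, and $(i+1,i)$ if $\eps_i=-1$. The arrangements of \cite{GKM15} are
\begin{itemize}
\item A1 (sweep): $\eps_i=1$ for all $i$;
\item A2 (red-black): $\eps_i=(-1)^{i+1}$;
\item A3 (centered): $N=2m+1$, with $\eps_i=-1$ for $i\le m$ and $\eps_i=1$ for $i>m$.
\end{itemize}
The estimate \eqref{old} is for A3.

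By linearity it is enough to consider the errors. Given interface errors $g^0=(g_i^0)$
and $\theta\in(0,1]$, the algorithm computes for $k=1,2,\dots$
\begin{equation}\label{alg}
\begin{aligned}
&\partial_tu_j^k=\nabla\cdot(\kappa\nabla u_j^k)\ \text{ in }\Omega_j,\qquad
u_j^k=0\ \text{ at $t=0$ and on }\partial\Omega\cap\partial\Omega_j,\\
&u_{\sD(i)}^k=g_i^{k-1},\qquad
\kappa\,\partial_{\boldsymbol n_i}u_{\sN(i)}^k=\kappa\,\partial_{\boldsymbol n_i}u_{\sD(i)}^k
\ \text{ on }\Gamma_i,\\
&g_i^k=\theta\,u_{\sN(i)}^k|_{\Gamma_i}+(1-\theta)g_i^{k-1},
\end{aligned}
\end{equation}
where $\boldsymbol n_i$ is a normal to $\Gamma_i$. A chain has no cycles, so the
subdomains can be solved in an order in which all Neumann data are available when needed.

\subsection{Convergence analysis}

Let $\kappa=\nu$ be constant, $\Omega=(0,L)$, $\Omega_j=(x_{j-1},x_j)$ and
$h_j=x_j-x_{j-1}$. Put
\[
\ell_1=2h_1,\quad \ell_N=2h_N,\quad \ell_j=h_j\ \ (1<j<N),\qquad
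h_*=\min_j\ell_j,\qquad \tau=\frac{\nu T}{h_*^2}.
\]
As in \cite{GKM15}, the iterates for bounded data are defined through the Laplace
transform in time. Let $\cE_k(T)$ be the smallest constant such that, for all $g^0$,
\[
\max_i\|g_i^k\|_{L^\infty(0,T)}\le\cE_k(T)\,\max_i\|g_i^0\|_{L^\infty(0,T)}.
\]

\begin{theorem}[Optimal estimate]\label{T1}
Let $\theta=1/2$. For every $N\ge2$, all widths, every arrangement, and all $k\ge1$ and
$T>0$,
\begin{equation}\label{main}
\cE_k(T)\le B_k(\tau):=2^k\sum_{j=0}^\infty\binom{2k+j-1}{j}
\erfc\Bigl(\frac{k+j}{2\sqrt\tau}\Bigr).
\end{equation}
Moreover:
\begin{enumerate}
\item[(i)] Equality holds for all $k$ and $T$ if $N$ is odd, the arrangement is A2, and
$\ell_1=\dots=\ell_N$.
\item[(ii)] $\displaystyle 1\le\frac{B_k(\tau)}{2^k\erfc(k/(2\sqrt\tau))}
\le\bigl(1-e^{-k/(2\tau)}\bigr)^{-2k}\le e^{2\tau}$.
\item[(iii)] For A3 with equal widths and fixed $\tau$, $\cE_k(T)/B_k(\tau)\to1$ as
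$k\to\infty$, uniformly in $m\ge2k+1$.
\end{enumerate}
\end{theorem}

Thus the number of iterations needed for a given tolerance is bounded in terms of $\tau$
alone. By (iii), restricting to A3 does not improve the worst case asymptotically.

We next fix the decomposition. Let $\chi_j=1$ if $\ell_j=h_*$, and $\chi_j=0$ otherwise.
Define the tridiagonal $n\times n$ integer matrix $A$ by
\begin{equation}\label{A}
(Av)_i=\chi_{i+1}\,\eps_{i+1}v_{i+1}-\chi_i\,\eps_{i-1}v_{i-1},\qquad
\eps_0v_0:=\eps_1v_1,\quad \eps_Nv_N:=\eps_nv_n.
\end{equation}
Its maximum row sum norm satisfies $\|A\|_\infty\le2$.

With $z=\sqrt{s/\nu}$, one step with $\theta=1/2$ reads $\hat g^k=E(z)\hat g^{k-1}$,
where $E$ is given explicitly in Lemma \ref{Lfac}. It has an expansion
$\sum_\ell E_\ell e^{-\ell z}$ with a discrete set of exponents. For any such series $F$,
let $\ord F$ be the least exponent with a nonzero coefficient, and put $\ord0=\infty$.
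Define
\begin{equation}\label{eta}
\eta:=\min_{1\le j\le n}\frac{\ord p_j}{j},\qquad\text{where }
\det(\lambda I-E)=\lambda^n+p_1\lambda^{n-1}+\dots+p_n.
\end{equation}

\begin{theorem}[Exact rate]\label{T2}
Let $\theta=1/2$, and fix the decomposition, the arrangement and $T$.
\begin{enumerate}
\item[(i)] If $A$ is not nilpotent, then $\eta=h_*$, and for some $\mu>0$
\[
\cE_k(T)=\bigl(1+O(e^{-\mu k})\bigr)\,\|A^k\|_\infty
\erfc\Bigl(\frac{kh_*}{2\sqrt{\nu T}}\Bigr)\qquad(k\to\infty).
\]
If only one $\ell_j$ equals $h_*$, then $\|A^k\|_\infty=1$ for all $k$.
\item[(ii)] If $A$ is nilpotent, then $\eta>h_*$. If $\eta=\infty$ then $g^n=0$.
Otherwise
\[
\log\cE_k(T)=-\frac{k^2\eta^2}{4\nu T}+O(k).
\]
\item[(iii)] For A3, $A$ is nilpotent if and only if $m\ge2$ and $\{j:\ell_j=h_*\}$ is
either $\{m,m+1\}$ or $\{m+1,m+2\}$.
\end{enumerate}
\end{theorem}

The first factor in \eqref{old} does not depend on $T$. So for A3 with fixed $m$ and $k$
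and a very long window, \eqref{old} is smaller than \eqref{main}. For estimates of that
form the right growth is $\sqrt m$ rather than $m$.

\begin{theorem}[Long time windows]\label{T3}
Let $\theta=1/2$, and consider A3. For all $k\ge1$ and $T>0$,
\begin{equation}\label{long}
\cE_k(T)\le\Theta^k\erfc\Bigl(\frac{kh_{\min}}{2\sqrt{\nu T}}\Bigr)
\quad\text{with}\quad
\Theta=4+\frac{2h_{\max}}{h_{m+1}}+10\,\frac{h_{\max}^2}{h_{\min}^2}\sqrt m.
\end{equation}
For equal widths and $m\ge3$, any $\Theta$ for which the inequality holds for all $k$ and
$T$ satisfies $\Theta\ge c_0\sqrt m$, where $c_0>0$ is absolute.
\end{theorem}

\begin{remark}[Other values of $\theta$]
The iteration matrix for general $\theta$ is $(1-2\theta)I+2\theta E$. By Theorem
\ref{T1}, $E$ has spectral radius zero on $L^\infty(0,T)^n$. Hence
$\cE_k(T)^{1/k}\to|1-2\theta|$. The method converges for every $\theta\in(0,1)$, and
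$\cE_k(T)$ decays superlinearly only for $\theta=1/2$.
\end{remark}

\begin{remark}[Cylinders]
Let $\Omega=(0,L)\times\Omega'$ with $\Omega'\subset\R^{d-1}$ a bounded Lipschitz domain,
cut at the points $x_i$. Expanding in the Dirichlet eigenfunctions of $\Omega'$ gives
$g^k(t)=\int_0^tK_k(t')\,e^{\nu t'\Delta_{\Omega'}}g^0(t-t')\,dt'$, where $K_k$ is the
inverse transform of $E^k$. The heat semigroup is a contraction on $L^p(\Omega')$.
Therefore the upper bounds \eqref{main} and \eqref{long} hold unchanged in
$L^\infty(0,T;L^p(\Omega'))$ for $2\le p\le\infty$.
\end{remark}

\section{DNWR for hyperbolic problems}\label{S3}

For the wave equation we keep the 1D decomposition and the interface conditions of
\eqref{alg}. The subdomain errors now solve $\partial_{tt}u_j^k=c^2\partial_{xx}u_j^k$
with zero initial values and velocities. We say that the method \emph{terminates at step
$k$} if $g^k=0$ on $(0,T)$ for every $g^0$. The next subdomain solves are then exact.

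\begin{theorem}[Exact number of steps]\label{T4}
Let $\theta=1/2$, with any widths and any arrangement. The method terminates at step $k$
if $cT\le kh_*$. If $A$ is not nilpotent, this condition is also necessary. In general,
for $k\ge n$, the condition $cT\le(k-n)\eta$ is sufficient and $cT\le k\eta$ is
necessary. If $\eta=\infty$, the method terminates at step $n$.
\end{theorem}

\section{Auxiliary results}\label{S4}

A \emph{kernel} is a real measure on $[0,\infty)$ whose Laplace transform converges
absolutely for large $s$. We identify it with its transform, so that products are
convolutions and $1$ is the Dirac mass. We write $F\ge0$ if the measure is nonnegative.
Its total mass is then the limit of the transform as $s\to0+$. For a matrix $K$ of
kernels put
\[
\|K\|_t:=\max_i\sum_j|K_{ij}|([0,t]).
\]
If the entries are locally integrable functions, $\|K\|_T$ is the norm of convolution by
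$K$ on $L^\infty(0,T)^n$. For a scalar kernel $F\ge0$, we write $K\preceq F$ if
$\|K\|_t\le F([0,t])$ for all $t\ge0$.

\begin{lemma}[Domination]\label{Ldom}
If $K\preceq F$ and $K'\preceq F'$, then $K+K'\preceq F+F'$ and $KK'\preceq FF'$.
\end{lemma}
\begin{proof}
The first claim is clear. Put $\mu_i=\sum_j|K_{ij}|$. The total variation of row $i$ of
$KK'$ on $[0,t]$ is at most
\[
\int_{[0,t]}F'([0,t-t'])\,d\mu_i(t')=\int_{[0,t]}\mu_i([0,t-t'])\,dF'(t')\le(FF')([0,t]).
\qedhere
\]
\end{proof}

We use two known facts. First, $e^{-\alpha z}\ge0$ for $\alpha\ge0$, with
$\|e^{-\alpha z}\|_T=\erfc(\alpha/(2\sqrt{\nu T}))$. Second, by the positivity lemma of
\cite{GKM16},
\begin{equation}\label{pos}
\frac{\sinh\alpha z}{\sinh\beta z}\ge0,\qquad\frac{\cosh\alpha z}{\cosh\beta z}\ge0
\qquad(0\le\alpha\le\beta,\ \beta>0).
\end{equation}
Dividing by $\alpha$ and letting $\alpha\to0$ gives also $z/\sinh\beta z\ge0$. The next
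lemma is a variant of estimates in \cite{GKM15,SM}. It is needed only for Theorem
\ref{T3}.

\begin{lemma}\label{Lmass}
Let $\alpha,\beta\ge h>0$ and $\gamma=\cosh hz$. The kernels
\[
\gamma\,(1-\tanh\alpha z\tanh\beta z),\qquad
\gamma\,(\tanh\alpha z\coth\beta z-1),\qquad
\gamma\,\frac{\tanh\alpha z}{\sinh\beta z}
\]
have constant sign. Their total variations are $1$, $|\alpha-\beta|/\beta$ and
$\alpha/\beta$. The same holds without the factor $\gamma$.
\end{lemma}
\begin{proof}
For $\alpha\le\beta$ the three kernels are $\gamma/\cosh\alpha z$ times, respectively,
\[
\frac{\cosh(\beta-\alpha)z}{\cosh\beta z},\qquad
-\frac{\sinh(\beta-\alpha)z}{\sinh\beta z},\qquad
\frac{\sinh\alpha z}{\sinh\beta z},
\]
and \eqref{pos} applies. The first kernel is symmetric in $\alpha$ and $\beta$. For
$\alpha>\beta$ the second is
\[
\int_\beta^\alpha\frac{z}{\sinh\beta z}\,\frac{\cosh\beta z}{\cosh xz}\,
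\frac{\gamma}{\cosh xz}\,dx\ge0.
\]
As $1/\gamma\ge0$, this gives $\tanh\alpha z\coth\beta z\ge0$. Multiplying by
$\gamma/\cosh\beta z$ shows that the third is nonnegative. The factor $\gamma$ is removed
by multiplying by $1/\gamma$, and the masses follow on letting $s\to0$.
\end{proof}

A \emph{series} will mean $F=\sum_{\ell\ge0}F_\ell e^{-\ell z}$ with real matrix
coefficients and finitely many exponents in each bounded interval, such that
$[F]_\zeta:=\sum_\ell\|F_\ell\|_\infty e^{-\ell\zeta}$ is finite for large $\zeta$. Every
series is a matrix of kernels, and $[\,\cdot\,]_\zeta$ is submultiplicative.

\begin{lemma}[Leading term]\label{Lser}
Let $F$ be a series and $\alpha>0$.
\begin{enumerate}
\item[(i)] $\|e^{-\alpha z}F\|_T\le[F]_{\alpha/(2\nu T)}\,\erfc(\alpha/(2\sqrt{\nu T}))$.
\item[(ii)] If $F$ is square and $F_0$ has spectral radius $\rho>0$, then for some
$\mu>0$
\[
\|e^{-k\alpha z}(F^k-F_0^k)\|_T
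=O\Bigl(e^{-\mu k}\rho^k\erfc\Bigl(\frac{k\alpha}{2\sqrt{\nu T}}\Bigr)\Bigr)
\qquad(k\to\infty).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
A shift in the integral defining $\erfc$ gives $\erfc(x+x')\le e^{-2xx'}\erfc(x)$ for
$x,x'\ge0$. Applying this to each term proves (i).

For (ii), put $\zeta=k\alpha/(2\nu T)$. Since $F-F_0$ has positive order,
$[F-F_0]_\zeta=O(e^{-3\mu k})$ for some $\mu>0$. Choose an operator norm with
$\|F_0\|\le\rho e^\mu$, and form $[\,\cdot\,]_\zeta$ with this norm. Expanding the $k$-th
power gives
\[
[F^k-F_0^k]_\zeta\le\bigl(\rho e^\mu+O(e^{-3\mu k})\bigr)^k-(\rho e^\mu)^k
=O(k\rho^ke^{-2\mu k}).
\]
All matrix norms are equivalent, so (i) completes the proof.
\end{proof}

We now factor the iteration matrix. Put $q=e^{-h_*z}$, $a=\sech h_*z=2q/(1+q^2)$ and
$\Sigma=\diag(\eps_i)$. Define $n\times n$ matrices $P_\pm$ by
\begin{equation}\label{P}
\begin{aligned}
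(P_+w)_i&=\frac{\sinh(\ell_{i+1}-h_*)z}{\sinh\ell_{i+1}z}\,w_i
+\frac{\sinh h_*z}{\sinh\ell_{i+1}z}\,w_{i+1},\\
(P_-w)_i&=\frac{\sinh(\ell_i-h_*)z}{\sinh\ell_iz}\,w_i
+\frac{\sinh h_*z}{\sinh\ell_iz}\,w_{i-1},
\end{aligned}
\end{equation}
with $w_0:=w_1$ and $w_N:=w_n$. Let row $i$ of the matrix $P$ be row $i$ of $P_-$ if
$\eps_i=1$, and row $i$ of $P_+$ if $\eps_i=-1$.

\begin{lemma}[Factorization]\label{Lfac}
For $\theta=1/2$ we have $\hat g^k=E\hat g^{k-1}$, where
\begin{equation}\label{fac}
E=\tfrac12(P_+-P_-)\bigl(\cosh(h_*z)I-P\bigr)^{-1}\Sigma
=\tfrac12(P_+-P_-)\sum_{j\ge0}a^{j+1}P^j\,\Sigma.
\end{equation}
Moreover $P_+,P_-,P\preceq1$, and $E=q(A+R)$ with a series $R$ of positive order.
\end{lemma}
\begin{proof}
Let $z>0$, and let $u$ be the function equal to $\hat u_j^k$ on $\Omega_j$. On each
subdomain $u''=z^2u$. Extend $u$ oddly across $0$ and across $L$. The $j$-th subdomain,
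so extended, has length $\ell_j\ge h_*$. The function
\[
w:=\frac{u'}{z\sinh h_*z}
\]
is continuous at every interface, by the Neumann conditions. It is even about $0$ and
$L$, and satisfies $w''=z^2w$ on each extended subdomain. Its values at the endpoints of
the $j$-th extended subdomain are $w_{j-1}$ and $w_j$, where $w_i:=w(x_i)$ for
$1\le i\le n$, $w_0=w_1$ and $w_N=w_n$. Writing $\mathbf w=(w_i)_{i=1}^n$, we get
\[
w(x_i\pm h_*)=(P_\pm\mathbf w)_i.
\]
We also have $w'=zu/\sinh h_*z$. Solving $w''=z^2w$ from $x_i$ to the left and to the
right therefore gives
\[
u(x_i-0)=\cosh(h_*z)\,w_i-w(x_i-h_*),\qquad
u(x_i+0)=w(x_i+h_*)-\cosh(h_*z)\,w_i.
\]
The Dirichlet conditions now read $(\cosh(h_*z)I-P)\mathbf w=\Sigma\hat g^{k-1}$. For
$\theta=1/2$, the new value $\hat g_i^k$ is the mean of $u(x_i-0)$ and $u(x_i+0)$. Hence
$\hat g^k=\frac12(P_+-P_-)\mathbf w$.

By \eqref{pos}, the two coefficients in each line of \eqref{P} are nonnegative kernels.
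Their masses add up to $1$, so $P_+,P_-,P\preceq1$. Since $a<1$ for $z>0$, the geometric
series converges, and \eqref{fac} follows.

Finally, the first coefficient in each line of \eqref{P} has no constant term as a
series. The second has constant term $\chi_{i+1}$ for $P_+$ and $\chi_i$ for $P_-$. As
$a=2q+O(q^3)$, the leading term of \eqref{fac} is $qA$.
\end{proof}

The entries of $E$ contain the factor $a$, so they are locally integrable functions.
Hence $\cE_k(T)=\|E^k\|_T$.

\section{Proof of main results}\label{S5}

\subsection{Proof of Theorem \ref{T1}}

Since $a\ge0$ and $P_+,P_-,P\preceq1$, Lemma \ref{Ldom} and \eqref{fac} give
\[
E\preceq\sum_{j\ge0}a^{j+1}=\frac1{\cosh h_*z-1}=\frac{2q}{(1-q)^2}.
\]
By Lemma \ref{Ldom} again,
\[
E^k\preceq\frac{(2q)^k}{(1-q)^{2k}}=2^k\sum_{j\ge0}\binom{2k+j-1}{j}q^{k+j}.
\]
The mass of the right side on $[0,T]$ is $B_k(\tau)$. This proves \eqref{main}.

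(i) If all $\ell_j$ equal $h_*$, then $(P_\pm w)_i=w_{i\pm1}$. Put
$v_i=(-1)^{\lfloor i/2\rfloor}$ for $0\le i\le N$. Since $N$ is odd, $v_0=v_1$ and
$v_N=v_n$. For A2 we have $v_{i-\eps_i}=v_i$ and $v_{i+\eps_i}=-v_i$. Hence $Pv=v$ and
$(P_+-P_-)v=-2\Sigma v$, so that
\[
E\,\Sigma v=-\frac{1}{\cosh h_*z-1}\,\Sigma v.
\]
The time-independent initial error $g^0=\Sigma v$ gives $|g_i^k(t)|=B_k(\nu t/h_*^2)$.
This is continuous and increasing in $t$, so equality holds in \eqref{main}.

(ii) The lower bound is the term $j=0$. Put $y=e^{-k/(2\tau)}$. Lemma \ref{Lser}(i) with
$\alpha=kh_*$ and $F=(1-q)^{-2k}$ bounds the ratio by
$(1-y)^{-2k}=\exp\bigl(4\tau\log y\,\log(1-y)\bigr)$. The inequality
$-\log x\le(1-x)/\sqrt x$ on $(0,1)$ gives
$\log y\,\log(1-y)\le\sqrt{y(1-y)}\le1/2$.

(iii) For equal widths, each of $P_\pm$ differs from its constant term only in one corner
entry, which equals $a$. Take $\zeta=kh_*/(2\nu T)$, so that $[q]_\zeta=y$. Then
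\eqref{fac} gives $[R]_\zeta\le c_1y$ for $y\le1/4$, with an absolute constant $c_1$. By
Lemma \ref{Lser}(i),
\[
\|E^k-q^kA^k\|_T\le\bigl((2+c_1y)^k-2^k\bigr)\erfc\bigl(k/(2\sqrt\tau)\bigr).
\]
Since $ky\to0$, this is $o(B_k(\tau))$ uniformly in $m$. For $m+2\le i\le2m-1$ we have
$(Av)_i=v_{i+1}-v_{i-1}$. So if $m\ge2k+1$, row $m+1+k$ of $A^k$ consists of the binomial
coefficients $\binom kj$ with signs, and $\|A^k\|_\infty=2^k$. Thus
$\|q^kA^k\|_T=2^k\erfc(k/(2\sqrt\tau))$, which is $(1+o(1))B_k(\tau)$ by (ii). \qed

\subsection{Proof of Theorem \ref{T2}}

Since $E=q(A+R)$, we have $\ord p_j\ge jh_*$. The coefficient of $q^j$ in $p_j$ is the
corresponding coefficient of $\det(\lambda I-A)$. So $\eta\ge h_*$, with equality exactly
when $A$ is not nilpotent.

(i) Let $\rho>0$ be the spectral radius of $A$. We have
$\|q^kA^k\|_T=\|A^k\|_\infty\erfc(k/(2\sqrt\tau))$ and $\|A^k\|_\infty\ge\rho^k$. The
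asymptotic formula follows from Lemma \ref{Lser}(ii) with $F=A+R$ and $\alpha=h_*$. If
only one $\chi_j$ is nonzero, then $A$ vanishes outside one diagonal block, which is a
signed permutation matrix of size one or two. Then $\|A^k\|_\infty=1$.

(ii) If $\eta=\infty$, all $p_j$ vanish and $E^n=0$ by the Cayley-Hamilton theorem. Let
$\eta<\infty$. The matrix $e^{\eta z}E$ has characteristic polynomial
$\lambda^n+\sum_je^{j\eta z}p_j\lambda^{n-j}$. Let $M$ be its companion matrix, which
represents multiplication by $\lambda$ in the basis $1,\lambda,\dots,\lambda^{n-1}$. By
\eqref{eta}, $M$ is a series whose constant term $M_0$ has spectral radius $\rho>0$. The
Cayley-Hamilton theorem gives, for $k\ge n$,
\begin{equation}\label{CH}
E^k=\sum_{j=0}^{n-1}\bigl(e^{-(k-n)\eta z}M^k\bigr)_{j+1,1}\;e^{-(n-j)\eta z}E^j.
\end{equation}
Lemma \ref{Lser}(i) then yields $\cE_k(T)\le C^k\erfc((k-n)\eta/(2\sqrt{\nu T}))$ for
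large $k$, with $C$ independent of $k$. This is the upper bound.

For the lower bound we use $\tr E^k=e^{-k\eta z}\tr M^k$. By Lemma \ref{Lser}(ii),
\[
n\,\cE_k(T)\ge\|\tr E^k\|_T\ge\bigl(|\tr M_0^k|-O(e^{-\mu k}\rho^k)\bigr)
\erfc\Bigl(\frac{k\eta}{2\sqrt{\nu T}}\Bigr).
\]
The Vandermonde matrix of the distinct nonzero eigenvalues of $M_0$ is invertible. Hence
there is $c_2>0$ such that for every $k\ge1$ some $k'\in[k,k+n)$ satisfies
$|\tr M_0^{k'}|\ge c_2\rho^{k'}$. Apply the last display to $k'$, and use
$\cE_{k'}\le\max(1,\cE_1)^n\cE_k$. Since $\log\erfc(x)=-x^2+O(\log x)$ as $x\to\infty$,
the lower bound follows.

(iii) For A3, $\tr A=\chi_1+\chi_N$. So $A$ can be nilpotent only if $\chi_1=\chi_N=0$,
which we now assume. Then $A$ is block diagonal, with one nonzero block $A_J$ for each
maximal run $J$ of consecutive indices with $\chi_j=1$, and
\[
\tr A_J^2=-2\sum_{j\in J}\eps_{j-1}\eps_j.
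\]
Here $\eps_{j-1}\eps_j$ is $-1$ for $j=m+1$ and $1$ otherwise. So the trace vanishes only
if $J$ is $\{m,m+1\}$ or $\{m+1,m+2\}$, which requires $m\ge2$. In these two cases $A_J$
is a $3\times3$ tridiagonal matrix with zero diagonal. Its characteristic polynomial is
$\lambda^3-\frac12\lambda\tr A_J^2=\lambda^3$. \qed

\subsection{Proof of Theorem \ref{T3}}

Rescale time so that $\nu=1$. Put $r=m+1$, $h=h_{\min}$, $\gamma=\cosh hz$,
$t_j=\tanh h_jz$ and $a_j=\sech h_jz$. We show that $2\gamma E\preceq\Theta$, following
the scheme of \cite{GKM15} with a better bound far from the diagonal. This suffices.
Indeed $e^{-hz}-(2\gamma)^{-1}=e^{-2hz}(2\gamma)^{-1}\ge0$, so we then have
$E\preceq\Theta e^{-hz}$, and Lemma \ref{Ldom} gives \eqref{long}.

By symmetry we consider a row $i\ge r$. Write $g_j=\hat g_j^{k-1}$, $g_N=0$, and
$\phi_i=z^{-1}\partial_x\hat u_i^k(x_i)$. Solving the subdomain problems gives
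\[
\phi_r=\coth(h_rz)\,g_r-\frac{g_{r-1}}{\sinh h_rz},\qquad
\phi_i=t_ig_i+a_i\phi_{i-1}\ \ (i>r),\qquad
2\hat g_i^k=g_i+a_{i+1}g_{i+1}-t_{i+1}\phi_i.
\]
We bound the total variations of the entries of $2\gamma E$ by Lemma \ref{Lmass}, noting
that each $\gamma a_j$ is a probability measure. The entry in column $i+1$, if present,
contributes $1$. So does the diagonal entry $\gamma(1-t_it_{i+1})$ when $i>r$. Columns
$r$ and $r-1$ together contribute at most
\[
1+\frac{|h_{i+1}-h_r|}{h_r}+\frac{h_{i+1}}{h_r}\le\frac{2h_{\max}}{h_r}.
\]
The remaining nonzero entries, in the columns $r<j<i$, are
\[
-\gamma a_i\;t_{i+1}t_j\,f,\qquad f:=a_{j+1}\cdots a_{i-1},
\]
where $f$ has $p=i-j-1\le m-3$ factors. For $p=0$ the total variation is at most $2$.

Let $p\ge1$. The kernel $t_j/z=\int_0^{h_j}\sech^2(xz)\,dx$ is nonnegative with mass
$h_j$. So the total variation is at most $h_{\max}^2$ times that of $z^2f=sf$, the time
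derivative of the density $f$. By the product formula
\begin{equation}\label{prod}
\cosh(h_l\sqrt s)=\prod_{\iota\ge1}\Bigl(1+\frac{s}{\lambda_\iota}\Bigr),\qquad
\lambda_\iota=\frac{(2\iota-1)^2\pi^2}{4h_l^2},\qquad
\sum_\iota\lambda_\iota^{-2}=\frac{h_l^4}{6},
\end{equation}
$f$ is an infinite convolution of exponential densities. It is therefore log-concave,
with variance $\sigma^2\ge ph^4/6$. A log-concave density with variance $\sigma^2$ is
bounded by $1/\sigma$ \cite[Lemma 5.5]{LV}. As $f$ is unimodal, its derivative has total
variation $2\max f\le2h^{-2}\sqrt{6/p}$. The entries with $p\ge1$ thus contribute at most
$4\sqrt6\,(h_{\max}/h)^2\sqrt m$ in total. Since $4\sqrt6<10$, we get
$2\gamma E\preceq\Theta$.

For equal widths, the last row of $2E$ contains the entries $-\tanh^2(hz)\sech^p(hz)$ for
$1\le p\le m-2$. The total variation of a kernel is at least the modulus of its transform
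at any point of the imaginary axis. Take $h^2s=\mathrm i/\sqrt p$. There
$|\tanh hz|^2\ge c_3/\sqrt p$ with an absolute $c_3>0$, and
$|\sech hz|^p\ge e^{-1/12}$ by \eqref{prod}. Summing over $p$ gives
$\sup_T\cE_1(T)\ge c_0\sqrt m$. Any admissible $\Theta$ is at least this supremum. \qed

\subsection{Proof of Theorem \ref{T4}}

The transformed subdomain equation is $u''=z^2u$ with $z=s/c$. So the iteration matrix is
the same function $E(z)$ as in Lemma \ref{Lfac}. Now $e^{-\ell z}$ is the delay by
$\ell/c$, and
\[
g^k(t)=\sum_\ell(E^k)_\ell\;g^0(t-\ell/c),
\]
with $g^0$ extended by zero to negative times. The method therefore terminates at step
$k$ if and only if $cT\le\ord E^k$.

From $E=q(A+R)$ we get $\ord E^k\ge kh_*$, with equality if $A^k\ne0$. If $\eta=\infty$
then $E^n=0$. If $\eta<\infty$, then \eqref{CH} gives $\ord E^k\ge(k-n)\eta$. Suppose
that $\ord E^k>k\eta$. Then $(e^{\eta z}E)^k\to0$ as $z\to+\infty$, so all eigenvalues of
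$e^{\eta z}E$ tend to zero. But they tend to the eigenvalues of $M_0$, which are not all
zero. Hence $\ord E^k\le k\eta$. \qed

\section{Analysis of DNWR for variable coefficients and general domains}\label{S6}

We return to \eqref{par} in any dimension. Let $\Omega$ and the $\Omega_j$ be bounded
Lipschitz domains, with $\Omega$ the disjoint union of the $\Omega_j$ and the $\Gamma_i$.
Let $\kappa$ be measurable on $\Omega\times\R$, with $0<\kappa_0\le\kappa\le\kappa_1$ and
$|\kappa(x,t)-\kappa(y,t)|\le\Lambda|x-y|$, where $\Lambda\ge1$. We assume that the two
sides of each interface are approximate mirror images:
\begin{itemize}
\item[(R)] There are $\delta>0$ and disjoint open sets $U_i\subset\R^d$ that contain the
$\delta$-neighborhood of $\Gamma_i$ and meet no subdomain other than $\Omega_i$ and
$\Omega_{i+1}$. There are $\Lambda$-Lipschitz involutions $R_i:U_i\to U_i$ that fix
$\Gamma_i$ pointwise and exchange $U_i\cap\Omega_i$ with $U_i\cap\Omega_{i+1}$, such that
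$|DR_i^{\mathsf T}DR_i-I|\le\Lambda\dist(x,\Gamma_i)$ a.e.\ in $U_i\cap\Omega$.
\end{itemize}
This always holds in 1D. It also holds for smooth interfaces with disjoint closures that
are either closed or meet a smooth part of $\partial\Omega$ at a right angle. To see
this, take a smooth vector field that is the unit normal on $\Gamma_i$ and is tangent to
$\partial\Omega$. One obtains it in local coordinates that flatten both surfaces, and
patches by a partition of unity. If $\Phi_r$ is its flow, put
$R_i(\Phi_r(y))=\Phi_{-r}(y)$ for $y$ in a slight smooth extension of $\Gamma_i$. On
$\Gamma_i$, $DR_i$ is then the orthogonal reflection.

Let $W=L^2(\R;H_0^1(\Omega))\cap H^{1/2}(\R;L^2(\Omega))$. Let $W_j$ be the corresponding
space on $\Omega_j$, with zero trace imposed only on $\partial\Omega$. For $\lambda\ge1$
we use the norms
\[
\|v\|_\lambda^2=\iint|\nabla\tilde v|^2+(\lambda+|\omega|)|\tilde v|^2\,dx\,d\omega,
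\]
where $\tilde v$ is the unitary Fourier transform in time. For $u=(u_j)$ the squares are
summed over $j$. We take $g^0$ to be the trace of some $G^0\in W$ that vanishes for
$t<0$. Let $\cF_k(T)$ be the smallest constant such that, for all such $G^0$,
\[
\Bigl(\sum_j\|u_j^{k+1}\|^2_{L^2(0,T;H^1(\Omega_j))}\Bigr)^{1/2}\le\cF_k(T)\,\|G^0\|_1.
\]

\begin{theorem}[Convergence in general domains]\label{T5}
Let $\theta=1/2$ and assume (R). There is a constant $C$, depending only on
$d,\delta,\Lambda,\kappa_0,\kappa_1$, such that for every $N$, every arrangement and all
$k\ge CT$,
\[
\cF_k(T)\le C\Bigl(\frac{CT}{k}\Bigr)^{(k-1)/2}.
\]
\end{theorem}

The proof borrows three known ideas. Exponential weights in time are used for waveform
relaxation in \cite{MN,BGKL}. Coercivity through the Hilbert transform goes back to
\cite{Kaplan}, and is used for domain decomposition in \cite{EH}. Local reflections are
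used for sign-changing transmission problems in \cite{BCC}.

\begin{proof}
Throughout, $C$ depends only on the listed quantities. Define
\[
b_j(v,w)=\int_\R\int_{\Omega_j}(\lambda+\mathrm i\omega)\,\tilde v\,\overline{\tilde w}\,dx\,d\omega
+\int_\R\int_{\Omega_j}\kappa\nabla v\cdot\nabla\bar w\,dx\,dt.
\]
Let $H$ be the Fourier multiplier $\mathrm i\operatorname{sgn}\omega$ and
$\beta=\kappa_0/(2\kappa_1)$. Then
$\operatorname{Re}b_j(v,v+\beta Hv)\ge\min(\beta,\kappa_0/2)\|v\|_\lambda^2$. Consequently
\begin{equation}\label{infsup}
\|v\|_\lambda\le C\sup_{w\in X}\frac{|b_j(v,w)|}{\|w\|_\lambda}\qquad(v\in X),
\end{equation}
where $X$ is $W_j$ or its subspace with zero trace on some of the interfaces. We write
$W_j^0$ for the subspace with zero trace on all of them.

By the Lax-Milgram lemma the subdomain problems are uniquely solvable. By the usual
energy argument their solutions vanish for $t<0$. Fix one step, and put
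$u=e^{-\lambda t}u^k$, $g=e^{-\lambda t}g^{k-1}$ and $g^+=e^{-\lambda t}g^k$. The
equations and the Neumann conditions in \eqref{alg} say that $u_j\in W_j$ and
\begin{equation}\label{weak}
\sum_jb_j(u_j,v)=0\qquad\text{for all }v\in W.
\end{equation}
The traces of $u$ are $g$ on the Dirichlet sides and $2g^+-g$ on the Neumann sides. Let
$|g|_\lambda$ be the infimum of $\|G\|_\lambda$ over all $G\in W$ with trace $g$.

For a real Lipschitz function $\psi(x)$, the product rule gives
\begin{equation}\label{comm}
|b_j(\psi v,w)-b_j(v,\psi w)|
\le C\|\nabla\psi\|_\infty\,\lambda^{-1/2}\|v\|_\lambda\|w\|_\lambda.
\end{equation}
Fix cutoffs $0\le\psi_i\le1$ with $|\nabla\psi_i|\le C$, equal to $1$ on $\Gamma_i$ and
supported within distance $\delta/(2\Lambda)$ of it. Let $d_\Gamma(x)$ be the distance to
the union of the interfaces. On the support of $\psi_i$ and on its image under $R_i$, we
have $d_\Gamma=\dist(\cdot,\Gamma_i)$.

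\emph{Step 1: the traces control $u$.} Take extensions in $W$ of $g$ and of $2g^+-g$. On
$\Omega_j$, multiply the appropriate one by $\psi_i$ for each adjacent interface, and
call the sum $G_j$. Then $u_j-G_j\in W_j^0$, and $b_j(u_j,\cdot)$ vanishes on $W_j^0$. By
\eqref{infsup}, $\|u_j\|_\lambda\le C\|G_j\|_\lambda$. Summing the squares over $j$ gives
\begin{equation}\label{s1}
\|u\|_\lambda\le C(|g|_\lambda+|g^+|_\lambda).
\end{equation}

\emph{Step 2: $u$ concentrates near the interfaces.} We have $d_\Gamma u_j\in W_j^0$, and
$b_j(u_j,d_\Gamma w)=0$ for $w\in W_j^0$. So \eqref{infsup} and \eqref{comm} give
$\|d_\Gamma u_j\|_\lambda\le C\lambda^{-1/2}\|u_j\|_\lambda$. Since
$d_\Gamma\nabla u_j=\nabla(d_\Gamma u_j)-u_j\nabla d_\Gamma$, it follows that
\begin{equation}\label{s2}
\|d_\Gamma\nabla u_j\|_{L^2}+\|(\lambda+|\omega|)^{1/2}d_\Gamma\tilde u_j\|_{L^2}
\le C\lambda^{-1/2}\|u_j\|_\lambda.
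\end{equation}

\emph{Step 3: the even part of $u$ is small.} Fix $i$, and write $\sD=\sD(i)$,
$\sN=\sN(i)$, $R=R_i$ and $\psi=\psi_i$. For $v\in W_\sD$, extend $\psi v$ by
$(\psi v)\circ R$ to $U_i\cap\Omega_\sN$ and by zero elsewhere. This even extension lies
in $W$, so \eqref{weak} gives
\[
b_\sD(u_\sD,\psi v)+b_\sN\bigl(u_\sN,(\psi v)\circ R\bigr)=0.
\]
Change variables by $R$ in the second term. It becomes $b_\sD(u_\sN\circ R,\psi v)$,
except that the coefficients $1$ and $\kappa I$ are replaced by
\[
|\det DR|\qquad\text{and}\qquad|\det DR|\;\kappa(Rx,t)\,(DR^{\mathsf T}DR)^{-1}.
\]
By (R) and the Lipschitz condition on $\kappa$, the coefficients change by at most
$Cd_\Gamma(x)\le C\Lambda\,d_\Gamma(Rx)$. Hence \eqref{s2} yields
\[
|b_\sD(u_\sD+u_\sN\circ R,\psi v)|\le C\lambda^{-1/2}\|u_\sN\|_\lambda\|v\|_\lambda.
\]
Put $y_i=\psi\,(u_\sD+u_\sN\circ R)\in W_\sD$. By \eqref{comm}, and by \eqref{infsup}
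with $X=W_\sD$,
\[
\|y_i\|_\lambda\le C\lambda^{-1/2}(\|u_\sD\|_\lambda+\|u_\sN\|_\lambda).
\]
The trace of $y_i$ on $\Gamma_i$ is $2g_i^+$. The even extensions of the $y_i$ have
disjoint supports, and their sum is an extension of $2g^+$ in $W$. Each subdomain has at
most two interfaces, so
\begin{equation}\label{s3}
|g^+|_\lambda\le C\lambda^{-1/2}\|u\|_\lambda.
\end{equation}

\emph{Step 4: choice of $\lambda$.} By \eqref{s1} and \eqref{s3} there are $\lambda_0$
and $C_0$ such that, for $\lambda\ge\lambda_0$,
\[
|g^+|_\lambda\le C_0\lambda^{-1/2}|g|_\lambda,\qquad\|u\|_\lambda\le C|g|_\lambda.
\]
Multiplication by $e^{-\lambda|t|}$ has norm at most $C\sqrt\lambda$ on $H^{1/2}(\R)$, by
interpolation between $L^2$ and $H^1$. As $G^0$ vanishes for $t<0$, we get
$|e^{-\lambda t}g^0|_\lambda\le C\sqrt\lambda\,\|G^0\|_1$. Iterating and removing the
weight on $(0,T)$ gives
\[
\cF_k(T)\le Ce^{\lambda T}\sqrt\lambda\,\bigl(C_0/\sqrt\lambda\bigr)^k.
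\]
For $k\ge2\lambda_0T$ we may take $\lambda=k/(2T)$, which proves the theorem.
\end{proof}

The rate in Theorem \ref{T5} is slower than the rate $e^{-\mathrm{const}\cdot k^2}$ of
Theorem \ref{T1}. The next result shows that this loss is real, and that (R) cannot be
omitted.

\begin{proposition}\label{Pex}
Let $\theta=1/2$, $N=2$ and $T>0$, with $\Omega_1$ the Dirichlet side.
\begin{enumerate}
\item[(i)] Let $\Omega_1=(e^{-1},1)$, $\Omega_2=(1,e)$ and $\kappa=x^2$. Then
$\cF_k(T)\ge(c_4/k)^{k/2}$ for large $k$, with $c_4=c_4(T)>0$.
\item[(ii)] Let $\kappa=1$, and let $\Omega$ be the sector $0<r<1$,
$0<\varphi<\alpha+\beta<2\pi$, with $\Omega_1=\{\varphi<\alpha\}$. Then for all $k\ge1$
\[
\cF_k(T)\ge\sqrt{\frac{\beta}{\alpha+\beta}}\;\Bigl|\frac{\alpha-\beta}{2\alpha}\Bigr|^k.
\]
So there is no superlinear estimate if $\alpha\ne\beta$. If $\beta>3\alpha$, some initial
guess produces unbounded iterates.
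\end{enumerate}
\end{proposition}
\begin{proof}
(i) With $y=\log x$ the equation is $u_t=u_{yy}+u_y$. Put
$Z=\sqrt{s+1/4}\,\coth\sqrt{s+1/4}$. The Dirichlet-to-Neumann maps of $\Omega_1$ and
$\Omega_2$ are $Z-1/2$ and $Z+1/2$. Hence $\hat g^k=K^k\hat g^0$ with $K=1/(2Z+1)$. Since
$2K$ is the Neumann-to-Dirichlet map of $\Omega_2$, the maximum principle gives $K\ge0$.
As $K\sim1/(2\sqrt s)$ for $s\to\infty$, Karamata's Tauberian theorem
\cite[XIII.5]{Feller} gives $K([0,t])\sim\sqrt{t/\pi}$ for $t\to0$. Choose a smooth
$g^0\ge0$, compactly supported in $(0,\infty)$, with $g^0\ge1$ on $[T/4,T]$. Then
$g^k(t)\ge K([0,T/(4k)])^k$ on $[T/2,T]$. Since $g^k$ is the trace of $u_1^{k+1}$, the
claim follows.

(ii) The subdomain problems are still well posed, because traces extend from one sector
to the other by rescaling the angle. In the coordinates $(y,\varphi)$ with $y=\log r$,
the equation is $e^{2y}u_t=u_{yy}+u_{\varphi\varphi}$ on $y<0$.

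Consider first the Dirichlet-Neumann iteration for Laplace's equation on the full strips
$\R\times(0,\alpha)$ and $\R\times(\alpha,\alpha+\beta)$. Start from a Schwartz function
$f(y)$ with Fourier transform $\hat f(\xi)$. Each step multiplies $\hat f$ by
\[
\mathfrak m(\xi)=\tfrac12(1-\tanh\beta\xi\,\coth\alpha\xi),\qquad
\mathfrak m(0)=\frac{\alpha-\beta}{2\alpha}.
\]
The iterates $v_j^k$ and the piecewise harmonic extension $V$ of $f$ decay rapidly in
$y$.

Take $0\ne\phi\in C_c^\infty(0,T)$, and a smooth $\psi(y)$ equal to $1$ for $y\le-1$ and
to $0$ for $y\ge-1/2$. The functions $\phi(t)\psi(y)v_j^k(y+Y,\varphi)$ satisfy the
boundary, transmission and update conditions of \eqref{alg} exactly. They satisfy the
heat equation up to a residual that tends to zero in $L^2(\Omega\times(0,T))$ as
$Y\to+\infty$. For fixed $k$, continuous dependence shows that they differ by $o(1)$ in
$L^2(0,T;H^1)$ from the DNWR iterates started at $G^0=\phi\,\psi\,V(y+Y,\varphi)$. The
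Dirichlet integral is the same in both coordinate systems, while the $L^2(\Omega)$ norms
tend to zero. Letting $Y\to\infty$, we obtain
\[
\cF_k(T)^2\ge\frac{\|\nabla v_1^{k+1}\|_{L^2}^2}{\|\nabla V\|_{L^2}^2}
=\frac{\int|\mathfrak m|^{2k}\,\xi\coth(\alpha\xi)\,|\hat f|^2\,d\xi}
{\int\xi\,(\coth\alpha\xi+\coth\beta\xi)\,|\hat f|^2\,d\xi}.
\]
Concentrating $\hat f$ at $\xi=0$ gives the bound. If $\beta>3\alpha$ then
$\cF_k(T)\to\infty$, and the uniform boundedness principle gives the last claim.
\end{proof}

\section{Examples}\label{S7}

We evaluate Theorems \ref{T2} and \ref{T4} for A3 with five subdomains. The values below
come from \eqref{A}, not from simulations.

For equal widths $h$,
\[
A=\begin{pmatrix}0&-1&0&0\\1&0&1&0\\0&1&0&1\\0&0&-1&0\end{pmatrix},\qquad
A^3=-\begin{pmatrix}0&0&0&1\\0&0&1&0\\0&1&0&0\\1&0&0&0\end{pmatrix},
\]
and $\|A\|_\infty=\|A^2\|_\infty=2$. So the ratio
$\cE_k(T)/\erfc(kh/(2\sqrt{\nu T}))$ tends to $1$ along multiples of three, and to $2$
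along the other integers. The bound for this ratio in \eqref{old} is $3^k$.

For the widths $1,3,3,3,1$ we have $h_*=2$ and $A=\diag(1,0,0,1)$. Hence
$\cE_k(T)\sim\erfc(k/\sqrt{\nu T})$, whereas \eqref{old} gives
$3^k\erfc(k/(2\sqrt{\nu T}))$. The true exponent is four times as large. For the wave
equation, the method terminates exactly when $cT\le2k$.

The wave experiment in \cite{GKM15} uses the widths $1,0.5,1.5,1,1$, with $c=1$ and
$T=5$. Here $h_*=0.5$ is attained once. So the ten steps that \cite{GKM15} shows to be
sufficient are also necessary for a general initial guess, in every arrangement.

\section{Conclusions}

For the 1D heat equation, the largest error ratio of DNWR with $\theta=1/2$, over all
decompositions and arrangements with a given $h_*$, is exactly $B_k(\nu T/h_*^2)$. For a
fixed decomposition, the asymptotic rate and the number of steps for the wave equation
are governed by the integer matrix $A$, or by the length $\eta$ when $A$ is nilpotent.
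Superlinear convergence persists for Lipschitz coefficients and for smooth interfaces
that are closed or orthogonal to the boundary. The rate is then $(CT/k)^{k/2}$ in
general.

Within the arrangement A3 alone, we have shown that $B_k$ is sharp as $k\to\infty$, but
we have not determined the exact worst case for fixed $k$ and $T$. Cross-points,
discontinuous coefficients and discretized algorithms are not treated here.

\end{document}
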